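# Successor-Invariant First-Order Logic Does Not Collapse on Nowhere Dense Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a nowhere dense class of graphs on which successor-invariant first-order logic is strictly more expressive than plain first-order logic (FO). The separating sentence is invariant on all finite graphs, not only on the class. For any unbounded non-decreasing function $f$, the class can be chosen so that each of its graphs $G$ has at most $f(|V(G)|)$ vertices of degree larger than $f(|V(G)|)$.

A successor-invariant sentence may refer to a cyclic successor relation on the vertices, provided that its truth value is the same for all such relations. Rossman separated this logic from FO using dense structures. The two logics coincide on trees, on graphs of bounded tree-depth and on graphs of bounded degree. Our result shows that these collapse theorems do not extend to all nowhere dense classes.

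The proof combines a counting argument with Ramsey-type properties of hypergraphs of large girth. To make the sentence invariant everywhere, we attach to each graph a certificate which FO can check but from which it cannot read off the answer.

## 1. Introduction

Two basic questions about a logic on finite structures are which properties it can express and how efficiently its sentences can be evaluated. For first-order logic on sparse graphs both are well understood. Much less is known once a sentence may use the sequence in which the elements happen to be stored. Since this sequence is not part of the data, one requires that it has no influence on the answer. Access to the whole linear order then gives *order-invariant* FO, and access to the next element only gives *successor-invariant* FO. This paper asks whether such access allows new properties of sparse graphs to be expressed.

### Nowhere Dense Classes

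Seese [22] showed that model-checking for FO is fixed-parameter tractable on graphs of bounded degree. A series of generalisations led to the theorem of Dvořák et al. [4] for classes of bounded expansion, which include all classes with an excluded topological subgraph, and to that of Grohe et al. [15] for nowhere dense classes. Under standard complexity assumptions the last result cannot be extended to any further subgraph-closed class. Nowhere denseness, introduced by Nešetřil and Ossona de Mendez (cf. [19]), has thus become the standard notion of sparseness for first-order logic.

### Successor-Invariant Logic

Model-checking for successor-invariant FO has followed the same path. It was shown to be tractable on planar graphs by Engelmann et al. [10], on graphs with excluded minors by Eickmeyer et al. [9], on graphs with excluded topological subgraphs by Eickmeyer and Kawarabayashi [8], and on classes of bounded expansion by van den Heuvel et al. [16].

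These results leave open whether the logic can say anything about sparse graphs that FO cannot. On arbitrary finite structures, Gurevich (cf. [17, Section 5.2]) separated order-invariant FO from FO, and Rossman [21] did the same for successor-invariant FO. Both examples are dense. On sparse classes, the published results point the other way. Even order-invariant FO collapses to FO on trees [2], on structures of bounded tree-depth [6] and on hollow trees [14]. On classes of bounded degree, Grange [13] proved the collapse for successor-invariant FO, and Ghasemi and Grange [12] recently proved it for a fragment of order-invariant FO.

Eickmeyer and Kawarabayashi [8] observe that the known separating structures contain large cliques, and raise the question for the sparse classes up to the nowhere dense ones. The lack of a sparse separating example is noted again in [7] and [13]. We give such an example (Theorem 3.1). In particular, the theorem of Grohe et al. cannot be carried over to successor-invariant FO by translating sentences into FO, even non-effectively.

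### Outline of the Construction

Our sentence asks whether one of many small 2-regular subgraphs is disconnected. FO can verify this if it is handed a suitable set of vertices. We arrange for every successor relation to supply such a set.

The graphs contain *light* and *heavy* parts which FO cannot tell apart. Almost all vertices lie in the heavy parts, and this limits how a successor relation can behave there. If it behaves differently in most light parts, it separates light from heavy. If not, it breaks the symmetry inside many light parts. In both cases it defines a colouring with two large colour classes. A random hypergraph of large girth turns any such colouring into a witness for disconnectedness.

This only gives invariance on the graphs we construct, so we also have to make them the finite models of a single FO sentence. The difficulty is that the necessary certificate must neither reveal the answer nor add so many vertices that the heavy parts lose their majority.

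Several tools are borrowed. Lemma 4.3 is an instance of the deletion method of Erdős and Hajnal [11]. Hypergraphs of large girth with an unavoidable monochromatic or rainbow edge go back to Nešetřil and Rödl [20]; see also [1]. Lemma 4.2 adapts a construction of Margulis [18]. The rulers of Section 5 are a variant of a device of Dawar and Kopczyński [3], and computations are described as in the proof of Trakhtenbrot's Theorem.

## 2. Preliminaries and Notation

### 2.1. Graphs

Graphs are finite and simple unless we say otherwise. A *coloured graph* has additional unary predicates, and $\sqcup$ denotes disjoint union. The *girth* of a multigraph is the length of a shortest cycle, where two parallel edges form a cycle of length 2. A *cover* of a multigraph $F$ is a multigraph with a homomorphism onto $F$ which maps the edges at each vertex bijectively to the edges at its image. In the *strong product* $F\boxtimes Q$, two distinct pairs are adjacent if they are equal or adjacent in each coordinate.

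An *$r$-subdivision* of the clique $K_t$ arises by replacing its edges with internally disjoint paths of length at most $r$. A class is *nowhere dense* if for every $r$ there is a $t$ such that none of its graphs contains an $r$-subdivision of $K_t$ as a subgraph. Classes of bounded degree are nowhere dense, and so are finite unions of nowhere dense classes. If $\mathcal D$ is nowhere dense and $c$ is fixed, then $\{D\boxtimes K_c \mid D\in\mathcal D\}$ is nowhere dense (see [19], where this is written as a lexicographic product).

**Lemma 2.1.** *Let $\mathcal D$ be nowhere dense and closed under subgraphs. Each of the following conditions implies that a class $\mathcal F$ is nowhere dense.*

*(a) Every graph in $\mathcal F$ belongs to $\mathcal D$ after deleting at most one vertex.*

*(b) For every $\ell$, in all but finitely many graphs of $\mathcal F$ all balls of radius $\ell$ belong to $\mathcal D$.*

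*(c) For every $\ell$, all but finitely many graphs of $\mathcal F$ have a partition of their edges into graphs from $\mathcal D$ such that every cycle of length at most $\ell$ lies in a single part.*

*(d) For some fixed $\Delta$, every graph in $\mathcal F$ is a subgraph of a product $D\boxtimes Q$, where $D\in\mathcal D$ and $Q$ has maximum degree at most $\Delta$.*

*Proof.* Consider an $r$-subdivision of $K_t$ with $t\ge3$. After deleting a vertex it still contains an $r$-subdivision of $K_{t-1}$, which gives (a). It has radius at most $2r$, which gives (b). For the same reason, if it lies in $D\boxtimes Q$ then it embeds into $D\boxtimes K_c$ for $c=(\Delta+1)^{2r}$, which gives (d). For (c) take $\ell=3r$. Each subdivided triangle lies in one part, and triangles sharing an edge of $K_t$ lie in the same part. Hence one part contains the whole subdivision. ∎

### 2.2. Logics

We write $A\equiv_q B$ if $A$ and $B$ satisfy the same FO sentences of quantifier rank at most $q$. Equivalently, Duplicator wins the $q$-round Ehrenfeucht–Fraïssé game on $A$ and $B$. This relation is preserved by disjoint unions; cf. [5, 17].

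A *successor relation* on a finite set is the graph of a cyclic permutation of that set. A sentence $\varphi\in\mathrm{FO}[E,\mathrm{succ}]$ is *successor-invariant* if, for every finite $\{E\}$-structure $G$, the truth value of $\varphi$ in $(G,S)$ is the same for all successor relations $S$ on $V(G)$. We then write $G\models\varphi$ if this value is true. Using linear instead of cyclic successor relations gives the same expressive power [13].

## 3. Separating Successor-Invariant Logic from First-Order Logic

We will prove:

**Theorem 3.1.** *There are a sentence $\varphi\in\mathrm{FO}[E,\mathrm{succ}]$, successor-invariant on all finite $\{E\}$-structures, and a nowhere dense class $\mathcal C$ of graphs such that no sentence of $\mathrm{FO}[E]$ is equivalent to $\varphi$ on $\mathcal C$.*

*Moreover, for every unbounded non-decreasing $f:\mathbb N\to\mathbb N$, the class $\mathcal C$ can be chosen so that every $G\in\mathcal C$ has at most $f(|V(G)|)$ vertices of degree larger than $f(|V(G)|)$.*

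The proof is organised around the following coloured graphs.

**Definition 3.2.** Let $n\ge6$. An *$n$-geometry* is a nonempty bipartite graph of girth greater than $n$, with *points* on one side and *lines*, *left tags* and *right tags* on the other. Every point is adjacent to exactly one left tag, exactly one right tag and at least $n$ lines. Every line and every tag is adjacent to at least $n$ points.

An *$n$-network* is a nonempty graph whose vertices are partitioned into *blocks* of two kinds:

- A *cone* consists of an $n$-geometry and a *hub* adjacent to all vertices of the geometry.
- A *wheel* consists of a nonempty 2-regular graph of girth greater than $n$, called the *rim*, and a *centre* adjacent to all vertices of the rim. The vertices of the rim are called *ports*.

All other edges are *links*, each joining a port to a line. Every port lies on exactly one link, and every line on at least $n$ links. The *block multigraph*, whose vertices are the blocks and whose edges are the links, has girth greater than $n$. Colours record the seven kinds of vertices. A wheel is *split* if its rim is disconnected.

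Let $Z$ be a network and $S$ a cyclic permutation of a finite set $\Omega\supseteq V(Z)$. For $u\in\Omega$, let $\mathrm{hub}(u)$ be the hub of the cone of $u$ if $u$ is a point, and $\bot$ otherwise. For a point $x$ put
$$t(x):=\big(\mathrm{hub}(Sx),\ \mathrm{hub}(S^{-1}x)\big).$$
A line is *monochromatic* if $t$ is constant on its points, and *rainbow* if $t$ is injective on them. A cone is *calm* if $t$ is constant on all its points or all its lines are rainbow. We consider three properties of lines:

$$\text{being monochromatic,}\qquad\text{being rainbow,}\qquad\text{lying in a calm cone.}\tag{1}$$

We say that $S$ *detects* a wheel if, for one of these properties, the ports of the wheel which are linked to a line with that property form a nonempty proper subset of the rim that is closed under adjacency in the rim. Only split wheels can be detected.

Two lemmas carry the proof. The first provides networks in which detection is unavoidable.

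**Lemma 3.3.** *For every $n\ge6$ there are numbers $T=T(n)$ and $\gamma=\gamma(n)$, a connected $n$-network $O_n$ without split wheels, and connected $n$-networks $Y_{n,N}$ for $N\ge1$, each with a set of points called heavy, such that the following hold for $Z_{n,N}:=Y_{n,N}\sqcup O_n$.*

*(a) For every $q$, if $n$ is large enough then $Y_{n,N}\equiv_q O_n$ for all $N$.*

*(b) Let $N\ge T$ and $\Omega\supseteq V(Z_{n,N})$, and suppose that fewer than $N\gamma/4$ elements of $\Omega$ are not heavy points. Then every cyclic permutation of $\Omega$ detects some wheel of $Y_{n,N}$.*

The second lemma enforces the hypotheses of (b) by a first-order sentence.

**Lemma 3.4.** *For the networks constructed in the proof of Lemma 3.3 there is a sentence $\alpha\in\mathrm{FO}[E]$ with the following properties.*

*(a) Fixed FO formulae define, in every finite model $G$ of $\alpha$, a copy of some $Z_{n,N}$ on a subset of $V(G)$, together with a set of red vertices which is a union of components of $Z_{n,N}$. Here $N\ge T$, and fewer than $N\gamma/4$ vertices of $G$ are not heavy points.*

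*(b) Given $f$ as in Theorem 3.1, there are models $G_n^+$ and $G_n^-$ of $\alpha$, for all large $n$, whose red sets are $Y_{n,N}$ and $O_n$ respectively, for some $N=N(n)$. These graphs form a nowhere dense class and satisfy the degree condition of Theorem 3.1. For every $q$ we have $G_n^+\equiv_q G_n^-$ once $n$ is large enough.*

Lemma 3.3 is proved in Section 4 and Lemma 3.4 in Section 5.

*Proof of Theorem 3.1.* In a model of $\alpha$ expanded by a successor relation, the condition $t(x)=t(y)$ is first-order definable. Hence so are the properties (1), and there is a sentence $\rho\in\mathrm{FO}[E,\mathrm{succ}]$ saying that some red wheel is detected. Let $\varphi:=\alpha\wedge\rho$.

Let $G$ be a finite $\{E\}$-structure. If $G\not\models\alpha$, then $\varphi$ is false for every successor relation. Suppose that $G\models\alpha$. If $Y_{n,N}$ is not red, then no red wheel is split, so $\varphi$ is again false for every successor relation. If $Y_{n,N}$ is red, then Lemma 3.4(a) allows us to apply Lemma 3.3(b) with $\Omega=V(G)$, and $\varphi$ is true for every successor relation. Thus $\varphi$ is successor-invariant.

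Let $\mathcal C$ consist of the graphs in Lemma 3.4(b). Then $G_n^+\models\varphi$ and $G_n^-\not\models\varphi$, whereas any FO sentence has the same truth value in these two graphs for all large $n$. ∎

## 4. Networks in Which Every Successor Relation Detects a Wheel

We first show that all $n$-networks look alike to FO, which gives Lemma 3.3(a). We are then free to choose the sizes and degrees in different parts of a network as the counting argument requires.

### 4.1. First-Order Properties of Networks

**Lemma 4.1.** *For every $q$ and all sufficiently large $n$, any two $n$-networks are $\equiv_q$-equivalent.*

*Proof.* In this proof graphs may be infinite. Being an $n$-network is expressed by an FO sentence $\nu_n$, and $\nu_{n+1}$ implies $\nu_n$. There are only finitely many inequivalent sentences of rank at most $q$. By compactness it therefore suffices to show that all models of $\{\nu_n\mid n\ge6\}$ are elementarily equivalent.

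In such a model the block multigraph, every geometry and every rim is a forest of minimum degree at least 2. Each of these forests contains arbitrarily many vertices at arbitrarily large mutual distances, so in an $\omega$-saturated model each has infinitely many components. By the Löwenheim–Skolem construction, every model is elementarily equivalent to a countable one in which all these forests have infinitely many components. We show that any two such countable models are isomorphic.

In their geometries, every point has one tag of each kind and countably infinitely many lines, and every tag and line has countably infinitely many points. So any two cones are isomorphic, by an isomorphism taking any prescribed line to any prescribed line. Every rim consists of countably infinitely many two-way infinite paths, so the same holds for wheels and ports. Every port has one link and every line has countably infinitely many.

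Now match the components of the two block multigraphs, and map one cone in each component isomorphically to a cone in its partner. Whenever a block has been mapped, match the remaining links at each of its vertices with those at the image vertex. Map the blocks at the other ends of these links by isomorphisms respecting the linked vertices. Since the block multigraphs are forests, no conflicts arise, and in the limit we obtain an isomorphism. ∎

### 4.2. Two Constructions of Large Girth

**Lemma 4.2.** *Let $F$ be a connected loopless multigraph and $F'$ a connected subgraph with more edges than vertices. For every $g$ there are arbitrarily large finite covers of $F$ of girth greater than $g$ in which the preimage of $F'$ is connected.*

*Proof.* Extend a spanning tree of $F'$ to one of $F$. Let $c+1$ be the number of edges outside the tree. At least two of them are in $F'$. The matrices
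$$a=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad b=\begin{pmatrix}1&0\\2&1\end{pmatrix}$$
freely generate a free group (cf. [18]). The $c+1$ matrices $a^c$ and $a^iba^{-i}$ for $0\le i<c$ form the Schreier basis of a subgroup of index $c$, so they too are free generators. Orient the edges of $F$. Label the non-tree edges with these matrices so that $a^c$ and $b$ are on edges of $F'$, and label the tree edges with the identity.

For a prime $p>2c$, take the cover with vertex set $V(F)\times\mathrm{SL}_2(\mathbb F_p)$ in which an edge from $x$ to $y$ with label $M$ gives the edges from $(x,X)$ to $(y,XM)$. Modulo $p$, the matrices $a^c$ and $b$ are nontrivial upper and lower unitriangular matrices, so they generate $\mathrm{SL}_2(\mathbb F_p)$. Hence the preimage of $F'$ is connected.

A cycle of length at most $g$ in the cover projects to a closed non-backtracking walk in $F$. This walk spells a nonempty reduced word of length at most $g$ in the free generators, and the word equals the identity modulo $p$. There are finitely many such words and none is the identity over $\mathbb Z$. So for large $p$ there is no such cycle. ∎

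**Lemma 4.3.** *Fix $k,s,g\ge2$ and $\varepsilon>0$, and let $v$ be large enough. Let $F$ be a graph of maximum degree at most $s$, let $L\subseteq V(F)$ have size $v$, and let $\mathcal U$ be a family of at most $v^v$ subsets of $L^k$, each of size at least $\varepsilon v^k$. Then some set $\Sigma\subseteq L^k$ meets every member of $\mathcal U$ and has the following property: if for each tuple in $\Sigma$ we add to $F$ a new vertex joined to the $k$ entries of the tuple, then no new vertex lies on a cycle of length at most $g$.*

A repeated entry counts as a cycle of length 2 here, so the tuples in $\Sigma$ have distinct entries.

*Proof.* Choose $m=\lceil v^{1+1/g}\rceil$ tuples independently and uniformly. A cycle of length at most $g$ through new vertices yields a *bad configuration*. This is a cyclic sequence of $j\le g/2$ different samples, each with two distinct positions called entrance and exit, such that the exit of each sample is within distance $g$ in $F$ of the entrance of the next. The $2j$ entries involved are independent, so the expected number of bad configurations is at most
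$$\sum_{1\le j\le g/2}\left(\frac{mk^2(s+1)^g}{v}\right)^{j}=O(\sqrt v).$$
With probability tending to 1 there are fewer than $v$ of them.

By Chernoff's bound, the probability that some member of $\mathcal U$ contains fewer than $\varepsilon m/2$ samples is at most $v^ve^{-\varepsilon m/8}$, which tends to 0. Since $\varepsilon m/2>v$ for large $v$, we can delete one sample from each bad configuration and still meet every member of $\mathcal U$. ∎

### 4.3. Constructing the Networks

Fix $n\ge6$. For $d\ge n$, call an $n$-geometry *$d$-regular* if every point has exactly $n$ lines, every line and tag has exactly $d$ points, and the points and lines induce a connected graph. Arbitrarily large $d$-regular $n$-geometries exist. To see this, regard $K_{d,n+2}$ as having $d$ points, $n$ lines and one tag of each kind, and apply Lemma 4.2 with $F'=K_{d,n}$.

**The network $O_n$ and caps.** Take one cone over an $n$-regular $n$-geometry and one wheel whose rim is a single cycle, with $n+1$ ports linked to each line. The block multigraph consists of parallel edges between two vertices. By Lemma 4.2 it has a connected cover of girth greater than $n$. Replace the vertices and edges of this cover by copies of the corresponding blocks and links. The result is a connected $n$-network $O_n$ without split wheels in which every line has $n+1$ links.

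Delete one link from $O_n$, and call the component containing the now unlinked port a *cap*. To *attach a cap* to a line means to link that line to the unlinked port of a fresh copy of the cap.

**The geometry $\Phi$.** There is an $n$-geometry $\Phi$ whose points and lines induce a connected graph, and such that

$$\text{every function on the points of }\Phi\text{ is constant or injective on some line.}\tag{2}$$

Start from an $n$-regular $n$-geometry with a large number $v$ of points. For each partition of the points, consider the set of $n$-tuples whose entries lie all in one class or all in different classes. If some class has size at least $v/n^2$, this set has density at least $n^{-2n}$. Otherwise its density is at least $1-\binom n2/n^2>1/2$. There are at most $v^v$ partitions. Apply Lemma 4.3 with $k=g=n$ and declare the new vertices to be lines. This gives $\Phi$. Let $\lambda$ be its number of lines.

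**The split wheels.** For a large number $T$, take $T$ disjoint cones over $\Phi$, called *light*. Let $L$ consist of all their lines and of $T$ further elements $\ell_1,\dots,\ell_T$. Each $\ell_j$ will become a line of a separate *heavy* cone.

Let $F$ consist of the stars joining the light hubs to their lines and of the isolated vertices $\ell_j$. Apply Lemma 4.3 with $k=2n+2$ and $g=2n$ to the sets
$$U^{n+1}\times(L\setminus U)^{n+1},\qquad\text{where }U\subseteq L\text{ and }|U|,|L\setminus U|\ge T/4.$$
These sets have density at least $(4\lambda+4)^{-k}$, and $F$ has maximum degree $\lambda$. Both bounds are independent of $T$, so we can fix $T=T(n)$ large enough for the lemma to apply.

For each tuple in $\Sigma$ add a wheel whose rim consists of two cycles of length $n+1$. Link the ports of the first cycle to the first $n+1$ entries, and those of the second cycle to the remaining entries. Then:

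$$\begin{gathered}\text{if }U\subseteq L\text{ and }|U|,|L\setminus U|\ge T/4,\text{ then some wheel has one of its}\\ \text{two rim cycles linked into }U\text{ and the other into }L\setminus U.\end{gathered}\tag{3}$$

A cycle of length at most $n$ in the block multigraph would give a cycle of length at most $2n$ through a new vertex in Lemma 4.3. So the block multigraph has girth greater than $n$.

**The heavy cones.** Put
$$w:=2+n+n^2|V(O_n)|,\qquad d:=13(n+1)^2T^2w.\tag{4}$$
Fix a $d$-regular $n$-geometry $\Gamma$, and let $\gamma\ge d$ be its number of points. For $N\ge1$ and $1\le j\le T$, the $j$-th heavy cone is the cone over $N+j$ disjoint copies of $\Gamma$. We identify $\ell_j$ with a line in the first copy. The points of the heavy cones are the *heavy points*.

**Completing the network.** Add $n$ disjoint copies of $O_n$. Then add a wheel whose rim is a single cycle with one port for each component of the graph built so far. Link each port to a line of its component, choosing a line in $L$ unless the component is a copy of $O_n$. Finally, attach $n$ caps to every line of every light or heavy cone.

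The links joining these pieces are bridges of the block multigraph, so its girth remains greater than $n$. Every line now has at least $n$ links. We have obtained a connected $n$-network $Y_{n,N}$. All choices are made independently of $N$.

Each of the last $N$ copies of $\Gamma$ in a heavy cone, together with the caps attached to its lines, is called a *module*. We record three facts for Section 5.

- A module is connected, and its only neighbour outside is the hub of its heavy cone. The network $Y_{n,N}$ arises from $Y_{n,1}$ by replacing each of its $T$ modules with $N$ copies.
- Apart from its $\gamma$ heavy points, a module consists of $2\gamma/d$ tags, $n\gamma/d$ lines and $n^2\gamma/d$ caps. These are at most $w\gamma/d$ vertices.
- The network $Z_{n,1}$, with its modules, is computable from $n$. Indeed, all properties required of the finite objects above are decidable, so the objects can be found by exhaustive search.

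### 4.4. Detecting a Wheel

*Proof of Lemma 3.3.* Part (a) follows from Lemma 4.1. For (b), let $S$ be a cyclic permutation of $\Omega$. Let $X_j$ be the set of points of the $j$-th heavy cone, so that $|X_j|=(N+j)\gamma$. Call a heavy point *exposed* if its successor or its predecessor is not a heavy point. There are fewer than $N\gamma/2$ exposed points.

*In no heavy cone are all lines rainbow.* On heavy points that are not exposed, $t$ takes at most $T^2\le d/2$ values. So at least half of the $d$ points of a rainbow line in a heavy cone are exposed. Every point of $X_j$ lies on exactly $n$ lines. If all lines of the $j$-th heavy cone were rainbow, double counting would therefore give at least $|X_j|/2>N\gamma/2$ exposed points, a contradiction.

*At most $T/2$ heavy cones are calm.* Suppose the $j$-th heavy cone is calm. By the previous paragraph, $t$ is constant on $X_j$. Some point of $X_j$ is not exposed, so $S(X_j)\subseteq X_{j'}$ for some $j'$. We have $j'\ne j$ because $S$ has a single orbit. Since $|X_j|\ne|X_{j'}|$, the inclusion is proper. Thus some points of $X_{j'}$ have their predecessor in $X_j$ and others do not. Hence $t$ is not constant on $X_{j'}$, and the $j'$-th heavy cone is not calm.

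The map $j\mapsto j'$ is injective, because any two of the sets $X_j$ together have more than $2N\gamma\ge(N+T)\gamma$ elements. So at most half of the heavy cones are calm.

*One of the properties (1) divides $L$ into two large sets.* If at least $T/2$ light cones are calm, let $U$ be the set of lines in $L$ which lie in a calm cone. The light cones give $|U|\ge T/2$, and the heavy cones give $|L\setminus U|\ge T/2$.

Otherwise more than $T/2$ light cones are not calm. In such a cone not all lines are rainbow. Not all lines are monochromatic either, since $t$ would then be constant by connectedness. By (2), however, some line is monochromatic or rainbow. So for one of these two properties, at least $T/4$ light cones contain both a line with the property and a line without it. Let $U$ be the set of lines in $L$ with that property.

In both cases $|U|,|L\setminus U|\ge T/4$, and $S$ detects the wheel provided by (3). ∎

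## 5. Axiomatising the Networks

We now prove Lemma 3.4. By Lemma 4.1, FO cannot recognise the networks $Z_{n,N}$ without help. We attach a computation which produces $Z_{n,1}$, and then replicate the modules so often that the size of the computation becomes negligible. A sequence of $n$ identical layers separates the computation from the copy of the network which carries the red set. To keep these layers small, points are represented in them by edges. This is the purpose of the tags.

### 5.1. Reduced Networks and Rulers

The *reduction* $Z^\circ$ of a network $Z$ is obtained as follows. For each point, join its two tags to each other and to all its lines. Then delete all points.

As geometries have no 4-cycles, the points of $Z$ correspond bijectively to the edges of $Z^\circ$ between tags. As they have no 6-cycles either, the lines of a point are exactly the lines adjacent in $Z^\circ$ to both its tags. The hub of a point is the hub adjacent to its tags. Connected networks and modules remain connected under reduction.

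The *ruler* of length $N$ has universe $\{0,\dots,N-1\}$, the partial function $p(i)=i-1$, the function $h(i)=\lfloor i/2\rfloor$, and a predicate for the even elements. Functions are represented by binary relations. The Gaifman graph of a ruler has maximum degree at most 5. An element on which $p$ is undefined is called an *origin*.

**Lemma 5.1.** *There is an FO sentence whose finite models are exactly the disjoint unions of rulers.*

*Proof.* The sentence says that $p$ is an injective partial function which changes parity, that $h$ is a total function, and that origins are even and fixed by $h$. For every other element $u$ it requires
$$h(p(u))=h(u)\ \text{ if }u\text{ is odd},\qquad h(p(u))=p(h(u))\ \text{ if }u\text{ is even}.$$
Disjoint unions of rulers satisfy this.

In a finite model, $p$ decomposes the universe into paths and cycles. Suppose there is a cycle, and let $u$ lie on a shortest one. Its length $\ell$ is even, and going round it once gives $p^{\ell/2}(h(u))=h(u)$. This yields a shorter cycle, a contradiction. So there are only paths. Since $p$ is injective, induction along each path gives $h(i)=\lfloor i/2\rfloor$. ∎

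### 5.2. Adding a Certificate

Let $M_1,\dots,M_T$ be the reduced modules of $Z_{n,1}^\circ$. For $j<T$, join a tag of $M_j$ to a tag of $M_{j+1}$ by a path with $n$ new inner vertices. Attach to a tag of $M_T$ a pendant path of $n$ new vertices, ending in a vertex $z$. Call the $Tn$ new vertices *auxiliary*, and let $W$ consist of them and the vertices of $M_1,\dots,M_T$.

Let $H_n$ be the resulting coloured graph, with extra colours for $W$, for the auxiliary vertices and for $z$. It is computable from $n$. The graph $H_n[W]$ is connected, and its only neighbours outside $W$ are the heavy hubs.

We build a structure with unary and binary relations in three stages. After each stage, the structures obtained will be exactly the finite models of an FO sentence, up to isomorphism. Unary predicates distinguish the different sorts of elements. We leave implicit the axioms restricting each relation to the sorts, rows or layers for which it is described.

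**Stage 1: the computation.** Fix a Turing machine with one tape, infinite to the right and initially blank, which behaves as follows.

1. It stays in its initial state for a nondeterministically chosen number $n$ of steps, writing $n$ in unary. Afterwards it is deterministic and never returns to that state. It diverges if $n<6$.
2. It computes $H_n$, assigns the vertices of $H_n$ to tape positions at mutual distance greater than $n$, and writes their colours there.
3. It *draws* the edges of $H_n$ one at a time, by marking the two positions concerned and entering a special state.
4. It halts, having made $m\ge|V(Z_{n,1})|$ steps in total.

The structure $C_n$ has *row elements* $r_0,\dots,r_m$, which form a ruler, and *cells* $(i,j)$ for $0\le j\le i\le m$. The cell $(i,j)$ is related to $r_i$, and to $(i,j-1)$ and $(i-1,j)$ where these exist. Unary predicates describe the configuration at time $i$. Within row $i$, a symmetric relation $E$ contains the edges drawn before time $i$.

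The axioms say that the row elements form a single ruler (Lemma 5.1) and that every cell belongs to exactly one row. The first row consists of one cell, in the initial configuration. Every later row consists of a bijective copy of its predecessor, with the same left-neighbour relation, and one new cell at the right end. Its labels and its relation $E$ result from one step of the machine. The last row, and no other, is halting.

By induction along the ruler, the finite models are exactly the structures $C_n$. In $C_n$ the graph $H_n$ is definable as the set of coloured cells of the last row. The elements $r_0,\dots,r_n$ are definable as the rows in the initial state.

**Stage 2: replicating the modules.** For some $N$, extend $W$ to $W'=W\times\{0,\dots,N-1\}$, identifying $u\in W$ with $(u,0)$. Each set $W\times\{i\}$ induces a copy of $H_n[W]$ and is joined to the heavy hubs in the same way as $W$. Each set $\{u\}\times\{0,\dots,N-1\}$ carries a ruler.

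The axioms say that $W'$ is a disjoint union of rulers whose origins are the elements of $W$, that $E$ is symmetric, and that:

- $p$ preserves the colours of $H_n$;
- $E(u,v)\leftrightarrow E(p(u),p(v))$ for all non-origins $u,v\in W'$;
- $E(u,y)\leftrightarrow E(p(u),y)$ for all non-origins $u\in W'$ and all $y\notin W'$;
- of two adjacent elements of $W'$, both or neither are origins, and both or neither are last on their rulers.

By these axioms, $(u,i)$ and $(v,j)$ are adjacent exactly if $i=j$ and $uv\in E(H_n)$. The last axiom then forces the rulers of adjacent vertices to have equal length. As $H_n[W]$ is connected, all these rulers have the same length $N$.

We also add an arbitrary injection $\iota$ from the universe of $C_n$ into the ruler of $z$, with an axiom saying that it is one. This ensures
$$N\ge|C_n|\ge|V(Z_{n,1})|\ge T.\tag{5}$$

The non-auxiliary vertices of $V(H_n)\cup W'$ now form a copy of $Z_{n,N}^\circ$. Let $D_0$ be this coloured graph, equipped *only* with the colours from Definition 3.2.

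**Stage 3: the layers.** Add disjoint copies $D_1,\dots,D_n$ of $D_0$. Relate every vertex of $D_j$ to $r_j$ and to its copy in $D_{j-1}$. The axioms say that every new element is related to exactly one of $r_1,\dots,r_n$, and that the second relation is an isomorphism from each layer onto the preceding one.

Finally, add a set $R\subseteq V(D_n)$ of *red* elements, with an axiom saying that it is closed under adjacency in $D_n$. Thus $R$ is a union of some of the two components $Y_{n,N}^\circ$ and $O_n^\circ$ of $D_n$. We denote the resulting structure by $B=B(n,N,\iota,R)$.

### 5.3. From Structures to Graphs

Let $P_1,\dots,P_k$ be the relations of $B$, regarding unary relations as subsets of the diagonal. We define a graph $G(B)$ as follows.

- Replace each element $b$ by a star with centre $b^0$ and further vertices $b^1,\dots,b^{2k}$, and attach $i+1$ pendant vertices to each $b^i$.
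- For each $(a,b)\in P_j$, add the edge $a^{2j-1}b^{2j}$.
- For each edge $ab$ between two tags of $D_n$, add a *point vertex* adjacent to $a^0$ and $b^0$ only.

Each element of $B$ is replaced by the same number $\kappa$ of vertices, and $\kappa$ depends only on the fixed vocabulary.

The pendant vertices are the vertices of degree 1. The vertices $b^i$ are those with exactly $i+1$ pendant neighbours, and the remaining vertices are the point vertices. So FO can recover $B$ from $G(B)$ and can check that a graph has this form. Consequently there is a sentence $\alpha$ whose finite models are exactly the graphs $G(B(n,N,\iota,R))$ with $n\ge\kappa$.

*Proof of Lemma 3.4(a).* By Section 5.1, the point vertices and the vertices $b^0$ for $b\in V(D_n)$ carry a definable copy of $Z_{n,N}$. Declare a point red if its tags are red. By (5) we have $N\ge T$. It remains to count.

Consider the vertices of $Z_{n,N}$ which are not heavy points, together with the auxiliary elements of $W'$. By (5), at most $N$ of the former lie outside the modules, and there are $NT$ modules. Since $w\ge n$ and $\gamma\ge d$, the total is at most
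$$N+NT\,\frac{w\gamma}{d}+NTn\ \le\ \mu:=\frac{3NTw\gamma}{d}.$$
No layer contains points, so $B$ has at most $|C_n|+(n+1)\mu\le(n+2)\mu$ elements. At most $\mu$ point vertices are not heavy. Using $\kappa\le n$ and (4), the number of vertices of $G(B)$ which are not heavy points is at most
$$\kappa(n+2)\mu+\mu\ \le\ (n+1)^2\mu\ =\ \frac{3N\gamma}{13T}\ <\ \frac{N\gamma}{4}.\qquad ∎$$

### 5.4. Choosing Two Indistinguishable Graphs

We turn to Lemma 3.4(b). Fix $n\ge\kappa$. In the Gaifman graph of $B$, all degrees are bounded in terms of $n$ alone, except those of $r_1,\dots,r_n$ and of the heavy hubs in $D_0,\dots,D_n$. Hence there is a number $c(n)$, independent of $N$, such that $G(B)$ has at most $c(n)$ vertices of degree larger than $c(n)$.

Choose $N=N(n)$ and $\iota$ such that $f(N)\ge c(n)$, and such that in the Gaifman graph of the ruler of $z$ the values of $\iota$ are at distance greater than $n$ from each other and from the origin. This is possible for large $N$ because rulers have bounded degree. Let $B^+$ and $B^-$ be the structures with red sets $Y_{n,N}^\circ$ and $O_n^\circ$, and put $G_n^\pm:=G(B^\pm)$. These graphs have at least $N$ vertices, so they satisfy the degree condition.

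**Lemma 5.2.** *For every $q$ and all large $n$ we have $G_n^+\equiv_qG_n^-$.*

*Proof.* A move in $G(B)$ can be simulated by at most two moves in $B$. So it suffices to show, for every $q$, that $B^+\equiv_qB^-$ for all large $n$.

Take $n\ge2^{q+1}$ so large that $Y_{n,N}\equiv_{q+1}O_n$. The edges of a reduction are definable with one quantifier, so $Y_{n,N}^\circ\equiv_qO_n^\circ$. By exchanging the two components, Duplicator therefore wins the $q$-round game between $D_0$ with $Y_{n,N}^\circ$ coloured red and $D_0$ with $O_n^\circ$ coloured red. Call this the *side game*.

In the game on $B^+$ and $B^-$, Duplicator maintains an interval $J\subseteq\{1,\dots,n-1\}$ such that no element of a layer $D_j$ with $j\in J$ has been played. When $i$ rounds remain, she ensures $|J|\ge2^{i+1}-1$. Initially $J=\{1,\dots,n-1\}$. If Spoiler plays in $D_j$ with $j\in J$, she first replaces $J$ by the longer of the two intervals of $J\setminus\{j\}$.

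Call a played element *high* if it lies in a layer whose index is above $J$, and *low* otherwise. This status does not change when $J$ shrinks later. Duplicator answers a low element by the same element. For a high element, she plays its copy in $D_0$ as Spoiler's move in the side game, and returns the copy of her answer in the layer where Spoiler played.

On low elements the resulting map is a partial isomorphism, since $B^+$ and $B^-$ differ only on $D_n$. On high elements it is one because it preserves layers and Duplicator wins the side game. At the end $J$ is nonempty. So the only relation that can hold between a high and a low element is that between a vertex of $D_j$ and $r_j$, and this relation is preserved as well. ∎

### 5.5. Subdivided Cliques in $G_n^\pm$

**Lemma 5.3.** *The graphs $G_n^\pm$ form a nowhere dense class.*

*Proof.* We assemble the graphs step by step, applying Lemma 2.1 each time. Since $N=N(n)$ is now fixed, each class considered contains only finitely many graphs for each $n$.

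*The graphs $D_0$.* The edges of a reduced geometry are partitioned into one graph per point. Each part becomes edgeless when its two tags are deleted, so the parts form a nowhere dense class by (a). Suppose a cycle of length $\ell$ uses several parts. Replace each maximal segment within one part by the path of length 2 through the corresponding point. This gives a closed non-backtracking walk of length at most $2\ell$ in the geometry, so $2\ell>n$. By (c), the reduced geometries form a nowhere dense class.

By (a), so do the reduced cones and the wheels. A cycle using a link has length greater than $n$, because of the girth of the block multigraph. Applying (c) with the blocks and the single links as parts shows that the graphs $D_0$ form a nowhere dense class.

*Replication.* The graph $H_n[W]$ consists of subgraphs of $D_0$ and bridges, so these graphs form a nowhere dense class by (c). Let $I$ be the graph on $V(H_n)\cup W'$ formed by $E$ and the rulers of Stage 2. Let $I'$ consist of the edges of $I$ with an end in $W'$.

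Without the heavy hubs, $I'$ is a subgraph of the strong product of $H_n[W]$ with the Gaifman graph of a ruler. Because of the auxiliary paths, distinct heavy hubs have distance greater than $n$ in $I'$. So a ball of radius at most $n/2$ in $I'$ contains at most one of them. By (d), (a) and (b), the graphs $I'$ form a nowhere dense class.

The other edges of $I$ form a subgraph of $D_0$ which meets $I'$ only in heavy hubs. A cycle using both parts contains a path in $I'$ between distinct heavy hubs, so it has length greater than $n$. By (c), the graphs $I$ form a nowhere dense class.

*Rows and layers.* Add to $I$ the path on the tape positions $0,\dots,m$, identifying each vertex of $H_n$ with its position. These positions are more than $n$ apart, so no new edge lies on a cycle of length at most $n$. Then add a vertex $*$ adjacent to all others. By (c) and (a), the resulting graphs $F_n$ form a nowhere dense class.

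Let $Q_n$ be the path on $\{0,\dots,m+n\}$ with additional edges between $i$ and $\lfloor i/2\rfloor$ for $1\le i\le m$, and between $j$ and $m+j$ for $1\le j\le n$. Its maximum degree is at most 6. The Gaifman graph of $B$ without $\iota$ embeds into $F_n\boxtimes Q_n$ by sending

- the cell $(i,j)$ to $(j,i)$ and the row element $r_i$ to $(*,i)$,
- an element $u\in W'\setminus W$ to $(u,m)$, and
- the copy in $D_j$ of $u\in V(D_0)$ to $(u,m+j)$.

By (d), these Gaifman graphs form a nowhere dense class.

*The injection.* Consider a path of length less than $n$ which starts at a value $\iota(x)$ and uses no edge of $\iota$. It stays within copies of the pendant auxiliary path, and by the choice of $\iota$ it reaches neither an origin nor another value of $\iota$. In particular it reaches neither $x$ nor an end of another edge of $\iota$. Hence no edge of $\iota$ lies on a cycle of length at most $n$. By (c), the Gaifman graphs of the structures $B^\pm$ form a nowhere dense class.

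*The encoding.* Without its point vertices, $G(B)$ is a subgraph of the strong product of the Gaifman graph of $B$ with $K_\kappa$. A point vertex has degree 2, and its two neighbours are adjacent in this product. So for $t\ge4$, every $r$-subdivision of $K_t$ in $G(B)$ can be shortened to one in the product. A last application of (d) proves the lemma. ∎

Together with Section 5.4 this proves Lemma 3.4(b), and the proof of Theorem 3.1 is complete.

## Conclusion and Further Research

Invariant access to a successor relation increases the expressive power of first-order logic already on a nowhere dense class of graphs. The number of high-degree vertices in these graphs, and with it the order of their largest topological clique, may grow arbitrarily slowly. Hence, in any collapse theorem for graphs excluding a topological subgraph, the equivalent FO sentence must in general depend on the excluded graph.

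Two questions arise from the construction. First, our class does not have locally bounded expansion, because the vicinity of a hub contains subgraphs of unbounded average degree. The counting argument depends on this, as it lets the heavy points outnumber the lines together with everything attached to them. Does successor-invariant FO collapse to FO on classes of locally bounded expansion, or at least on classes of locally bounded tree-width?

Second, light and heavy cones differ in size, so a logic that can compare cardinalities tells them apart without a successor relation. It would be interesting to know whether, on nowhere dense classes, every successor-invariant property can be defined in first-order logic with counting.
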